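# Polynomial bounds for excluding disjoint Kuratowski graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson and Seymour proved that if a graph has no $k+1$ disjoint nonplanar subgraphs, then deleting a bounded number $f(k)$ of vertices leaves a graph that can be drawn in a possibly disconnected surface of genus at most $k$. We prove that the optimal $f(k)$ is $O(k^2\log^2k)$ and $\Omega(k^{4/3}/\log k)$. If genus $\lambda k$ is allowed, the optimal number of deletions is $k^{1+\Theta(1/\lambda)}$. If genus $k\operatorname{polylog}k$ is allowed, then $k\operatorname{polylog}k$ deletions suffice. The proofs do not use the graph minor structure theorem.

## 1. Introduction

Graphs are finite and simple, except that auxiliary graphs drawn in surfaces may have loops and parallel edges. Drawings have no crossings. Surfaces are compact, possibly disconnected, and have no boundary unless stated otherwise.

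As in [19], the *genus* of a connected surface is its number of handles if it is orientable, and its number of crosscaps otherwise. Its *Euler genus* is $\operatorname{eg}=2-\chi$. Both are summed over components, and any boundary circles are first capped with discs. Thus the Euler genus lies between the genus and twice the genus.

For a graph $G$, let $\operatorname{eg}(G)$ be the least Euler genus of a surface in which $G$ can be drawn. Let $\nu(G)$ be the maximum number of vertex-disjoint nonplanar subgraphs of $G$. So $\nu(G)\le k$ means that $G$ has no $(k+1)$-Kuratowski graph as a minor. We write $\log$ for $\log_2$. All implied constants are absolute.

For real $\lambda\ge1$, let $f_\lambda(k)$ be the least number with the following property: every graph $G$ with $\nu(G)\le k$ has a set $X$ of at most $f_\lambda(k)$ vertices such that $G-X$ can be drawn in a surface of genus at most $\lambda k$. Put $f=f_1$.

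### Previous results

Robertson and Seymour [19] proved that $f(k)$ is finite. Their proof uses the graph minor structure theorem and gives no explicit bound. Its induction at least triples the bound from $k-1$ to $k$.

Paul, Protopapas, Thilikos and Wiederrecht [17] proved a related explicit result. Every graph has $k$ disjoint nonplanar subgraphs, or a toroidal or projective grid minor of order $t$, or a planarizing set of size $2^{\operatorname{poly}(t)+O(k)}$.

Gorsky, Seweryn and Wiederrecht [9] proved the structure theorem with bounds $O(h^{2300})$ for an excluded minor on $h$ vertices. They also proved that polynomial face-width forces every minor that can be drawn in the surface. This makes a polynomial upper bound on $f$ of very high degree plausible, but I know of no explicit upper bound on $f$ in the literature.

The best lower bound I know is $\Omega(k\log k)$. It comes from cubic expanders of logarithmic girth, as in the Erdős–Pósa theorem [5].

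### New results

**Theorem 1.** $f(k)=O(k^2\log^2k)$ and $f(k)=\Omega(k^{4/3}/\log k)$.

**Theorem 2.** If $k\ge2$ and $\nu(G)\le k$, then there is $X\subseteq V(G)$ with
$$|X|+\operatorname{eg}(G-X)=O(k\log^9k).$$
The right side cannot be replaced by $o(k\log k)$.

**Theorem 3.** There are absolute constants $c,C>0$ such that, for every $\lambda\ge1$ and all sufficiently large $k$,
$$\frac{c\,k^{1+1/(3\lambda)}}{\log k}\le f_\lambda(k)\le C\,k^{1+C/\lambda}\log^{11}k .$$

In particular, $k\operatorname{polylog}k$ deletions do not always suffice to reach genus $O(k)$. The exact exponent of $f$, between $4/3$ and $2$, remains open.

The *face-width* of a drawing in a connected surface other than the sphere is the least number of points in which a noncontractible simple closed curve meets the drawing. The next result takes us from Theorem 2 to the other upper bounds.

**Theorem 4.** There are constants $C,\alpha$ with the following property. Let $G$ be drawn in a connected surface of genus $g$, and let $1\le t\le g$ be an integer. If the face-width is at least
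$$C\min\{t,\ g^{\alpha t/g}\}\log^2(g+1),$$
then $\nu(G)\ge t$.

Several ideas come from elsewhere. Lemma 5 is an analogue, allowing vertex deletions, of Houdaigoui and Kawarabayashi's bound on nested cycles in excluded minors for a surface [11]. The path sampling in Lemma 7 follows [1, 14]. The recursion in Claim 2 is modelled on bidimensionality arguments [7]. Lemma 8 uses the random shifts of Miller, Peng and Xu [15]. The lower bound is inspired by counting arguments for decompositions of random surfaces [10, 3].

## 2. Tools

A *separation* of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$. Its *separator* is $V(A\cap B)$, and its *order* is the size of the separator. We write $\operatorname{tw}$ for treewidth. A drawing is *cellular* if every face is an open disc.

We use the following published results.

**(T1)** [18] For $S\subseteq V(H)$, there is a separation $(H_1,H_2)$ of $H$ of order at most $\operatorname{tw}(H)+1$ such that each set $V(H_i)\setminus V(H_{3-i})$ contains at most $2|S|/3$ vertices of $S$.

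**(T2)** [20] A planar graph of treewidth at least $6m$ has an $m\times m$ grid minor.

**(T3)** ([6]; see [13, Section 3].) A graph of treewidth $w\ge1$ has a nonempty vertex set $W$ and, for each $(u,v)\in W^2$, a probability distribution on $u$–$v$ paths, with the following property. If $u,v$ are independent and uniform in $W$ and a path is then sampled, each vertex lies on it with probability $O(\log(w+2)/w)$. This is the usual uniform concurrent flow, normalized to total value one.

**(T4)** (van Kampen–Flores.) Under any continuous map from $K_5$ to the plane, some two edges without a common end have intersecting images.

**(T5)** [21] A graph drawn with face-width at least $3$ in a connected surface other than the sphere is nonplanar.

**(T6)** [22] Let $G$ be drawn cellularly in a connected surface, and let $c_1,\dots,c_m$ be disjoint noncontractible simple closed curves. Suppose that every closed curve $D$ satisfies
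$$\operatorname{cr}(G,D)\ge2\sum_i\operatorname{mincr}(c_i,D).$$
Here $\operatorname{cr}$ counts intersections with multiplicity, and $\operatorname{mincr}$ minimizes this count over free homotopy classes. Then $G$ has disjoint cycles homotopic to $c_1,\dots,c_m$.

Schrijver's theorem needs only the inequality without the factor $2$, with strict inequality for "doubly odd" curves. In a cellular drawing these curves meet $G$, so the factor $2$ gives strictness.

**(T7)** [12, 8] Let $R$ be drawn cellularly in a connected surface of genus $g\ge1$. There is a canonical system of loops, in general position with respect to $R$, in which each loop crosses each edge of $R$ at most $O(1)$ times. Canonical means that cutting along the loops gives the polygon $\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}$ or $\prod_{i=1}^g a_ia_i$.

**(T8)** [2] If $n$ is odd and $\sigma\in S_n$ is an $n$-cycle, then exactly $2(n-1)!/(n+1)$ of the $n$-cycles $\rho$ make $\sigma\rho$ an $n$-cycle.

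We also use the Lovász local lemma and basic surface topology [16]. Call a Möbius band or a one-holed torus a *piece*. Let $H$ be a connected drawn graph with a rooted spanning tree $T$. Two standard facts will be used repeatedly.

**(S1)** If $H$ is cellular in a surface of Euler genus $n$, then $T$ and some $n$ further edges form a cellular drawing with one face.

**(S2)** If a regular neighbourhood of $H$ has positive genus, then some one or two edges outside $T$, together with the paths in $T$ from their ends to the root, have a piece as their regular neighbourhood. Indeed, after contracting $T$ there is a one-sided loop or a pair of interlaced two-sided loops.

Finally, deleting an edge lowers the Euler genus of a graph, or of its regular neighbourhood, by at most $2$.

## 3. The upper bound in Theorem 2

Define
$$\Phi(G)=\min_{X\subseteq V(G)}\bigl(|X|+\operatorname{eg}(G-X)\bigr).$$
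This is subadditive over components, and $\Phi(G)\le\Phi(G-S)+|S|$. Call $G$ *critical* if $\Phi(H)<\Phi(G)$ for every proper minor $H$ of $G$.

### Planar parts of critical graphs

**Lemma 5.** Let $(A,B)$ be a separation of a critical graph $G$, with $A$ drawn in the sphere. Let $\Delta_1\subset\dots\subset\Delta_r$ be closed discs bounded by disjoint cycles $C_1,\dots,C_r$ of $A$. If no vertex of $A\cap B$ lies in $\Delta_r$, then $r=O(\log(\Phi(G)+2))$.

**Proof.** We show that deleting the vertices in $\Delta_i$ lowers $\Phi$ by an amount exponential in $i$.

*Step 1: local structure.* Suppose a simple closed curve in $\Delta_r$ meets $A$ in at most two points, all of them vertices. We claim that the subdisc of $\Delta_r$ it bounds has no vertex in its interior.

Otherwise delete everything in that interior. If two vertices on the curve were joined by a path in the subdisc, make them adjacent. This gives a proper minor $G'$. For any $X\subseteq V(G')$, a drawing of $G'-X$ yields a drawing of $G-X$ in the same surface. The removed part can be drawn alongside the replacement edge if that edge exists and survives. If not, its components are planar and each attaches at no more than one vertex. Hence $\Phi(G)\le\Phi(G')$, a contradiction.

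Call a face of $A$ *inner* if it lies in $\Delta_r$. By the claim, every inner face is bounded by a cycle. Also, if two inner faces share vertices $u,v$, then $uv$ is an edge of both. So two inner faces meet in at most one vertex or one edge.

Let $F$ be the boundary of an inner face, with $F$ disjoint from $C_r$. It follows that $F$ is induced in $G$. Two consecutive edges leaving $F$ lie on a common face, whose boundary minus $V(F)$ is a path. Consequently:

$(*)$ All neighbours of $F$ outside $F$ are joined by paths that avoid $F$ and lie in the boundaries of faces meeting $F$.

Measure *distance* between vertices in $\Delta_r$ by steps, where a step joins two vertices on a common inner face. The *level* of a vertex is the least $j$ such that it lies in $\Delta_j$. A step changes the level by at most one.

Let $G_i$ be obtained from $G$ by deleting the vertices in $\Delta_i$, and put $a_i=\Phi(G)-\Phi(G_i)$. Then $1\le a_i\le\Phi(G)$. It suffices to prove
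$$a_i\le30(a_{i+10}-a_i)\qquad(i+10\le r),\tag{1}$$
since this gives $a_{1+10j}\ge(31/30)^j$.

Fix $i$. Choose $X$ and a drawing of $G_i-X$ in a surface $\Sigma$ with $|X|+\operatorname{eg}(\Sigma)=\Phi(G_i)$. We may assume the drawing is cellular, with one component of $\Sigma$ for each component of the graph.

An inner face is *good* if its boundary lies in $G_i-X$ and bounds a face in $\Sigma$. A vertex in the interior of $\Delta_r$ is *good* if all its faces are good, and *bad* otherwise. Let $Y$ be a maximal set of bad vertices of $C_{i+5}$ at pairwise distance at least $5$.

*Step 2: $|Y|\le a_{i+10}-a_i$.* For $y\in Y$, let $N_y$ be the set of vertices within distance $2$ of $y$. These sets are disjoint, and their vertices have levels in $[i+3,i+7]$. Let $Y'$ consist of those $y$ with $N_y\cap X=\emptyset$.

For $y\in Y'$, let $F_y$ be the boundary of a face at $y$ that is not good. The cycle $F_y$ and the boundaries of all faces meeting it lie in $G[N_y]\subseteq G_i-X$. Since $F_y$ is not facial in $\Sigma$, it is one-sided or has edges leaving on both sides. In the second case, $(*)$ connects its two sides within $G[N_y]$ without crossing $F_y$.

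Cutting $\Sigma$ along all the cycles $F_y$ therefore disconnects no component. After capping, the Euler genus has dropped by at least $|Y'|$, and $G_{i+10}-X$ is still drawn. Moreover, at least $|Y\setminus Y'|$ vertices of $X$ lie outside $G_{i+10}$. Thus $\Phi(G_{i+10})\le\Phi(G_i)-|Y|$.

*Step 3: a curve with few bad vertices.* Draw in $\Delta_r$ the incidence graph between vertices and inner faces. Following $C_{i+5}$ gives a closed walk in this graph that winds once around $\Delta_i$. At each bad vertex of this walk, insert a detour of at most four steps to a vertex of $Y$ and back. Call that vertex of $Y$ the *tip* of the detour. The new walk avoids $\Delta_i$ and has the same winding number. From one tip to the next, it visits at most ten bad vertices.

If a tip is repeated, split the walk there and keep a part with odd winding number. Eventually at most $|Y|$ tips remain. The resulting walk contains a cycle $J$ with odd winding number.

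Thus $J$ bounds a disc $D\subseteq\Delta_r$ containing $\Delta_i$ in its interior, and $J$ meets $A$ only in vertices. The set $P$ of bad vertices on $J$ has size $p\le10|Y|$. This also holds when $Y$ is empty, as there are then no detours. Note that $X\cap J\subseteq P$.

*Step 4: redrawing the disc.* Let $G^-$ be the part of $A$ in $D$. Let $G^+$ be obtained from $G$ by deleting the edges in $D$ and the vertices in its interior. Then $G^+\subseteq G_i$, and $G^+$ meets $G^-$ exactly in the vertices on $J$.

The union of the closed good faces has a homeomorphic copy in $\Sigma$, under a map that is the identity on the graph. In both surfaces, this union is a neighbourhood of each good vertex. Keep only $G^+-(X\cup P)$ in the drawing in $\Sigma$.

If $p=0$, then $J$ has a two-sided copy in $\Sigma$, and all edges of $G^+$ leave it on the same side. Cut along it. Cap that side with $D$ and the other side with an empty disc. This does not increase the Euler genus.

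If $p>0$, take the components of $J\setminus P$ that contain a vertex of $G$, and shorten them slightly to closed arcs. There are at most $p$ of them. They pass only through good vertices and good faces, so they have disjoint copies in $\Sigma$. Along each copy, all edges of $G^+$ leave on one side. Slit $\Sigma$ along these copies, and glue $D$, carrying $G^--P$, along the arcs to the sides carrying $G^+$. Each slit and each gluing lowers the Euler characteristic by one. So, after capping, the Euler genus has increased by at most $2p$.

In both cases we obtain a drawing of $G-(X\cup P)$. Hence
$$\Phi(G)\le\Phi(G_i)+3p\le\Phi(G_i)+30|Y|.$$
Together with Step 2, this proves (1). ∎

**Corollary 6.** If $(A,B)$ is a separation of order $b$ of a critical graph $G$ and $A$ is planar, then
$$\operatorname{tw}(A)=O\bigl(\sqrt{b+1}\,\log(\Phi(G)+2)\bigr).$$

**Proof.** Draw $A$ in the sphere. Suppose that $\operatorname{tw}(A)$ exceeds a sufficiently large multiple of $r\sqrt{b+1}$. By (T2), $A$ contains a subdivided wall that has $b+1$ families of $r$ disjoint nested cycles, lying in pairwise disjoint discs. One of these discs avoids the separator, so Lemma 5 applies. ∎

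### A treewidth bound

**Lemma 7.** Let $\eta\ge1$ be an integer, and let $Z\subseteq V(H)$ satisfy $\operatorname{tw}(H-Z)<\eta$. Then $w=\operatorname{tw}(H)$ satisfies
$$w^2=O\bigl((\nu(H)+1)\,\eta\,(|Z|+\eta)\log^2(w+2)\bigr).$$

**Proof.** Assume $w\ge1$ and put $z=|Z|$. A random path from (T3) contains each vertex with probability at most $p=c\log(w+2)/w$, where $c\ge1$ is constant. Since $w\le z+\eta$, we have $p(z+\eta)\ge1$.

Let $q$ be the probability that two independent such paths $P,P'$ meet. They meet in $Z$ with probability at most $zp^2$.

Root a tree-decomposition of $H-Z$ with bags of size at most $\eta$. Each connected subgraph of $H-Z$ has a *top bag*, the bag closest to the root that it meets. If two connected subgraphs intersect, one of them meets the top bag of the other. The expected number of components of $P-Z$ is at most $zp+1$. Therefore
$$q\le zp^2+2(zp+1)\eta p\le5\eta(z+\eta)p^2.\tag{2}$$

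A *sample* consists of five independent uniform vertices of $W$ and ten paths, one for each pair, chosen independently from the given distributions. It defines a continuous map $K_5\to H$. Take $N=2\nu(H)+2$ independent samples.

Call two of the paths a *conflict* if they meet and either belong to different samples or correspond to disjoint edges of $K_5$ in one sample. There are at most $50N^2$ pairs of these two kinds, and the paths in each pair are independent. So the expected number of conflicts is at most $50N^2q$.

If $q\le1/(100N)$, some outcome has at most $N/2$ conflicts. Discard one sample for each conflict. At least $\nu(H)+1$ pairwise disjoint samples remain, and each is nonplanar by (T4). This is impossible, so $q>1/(100N)$. Comparing with (2) proves the lemma. ∎

### Proof of the upper bound

Let $K$ be sufficiently large, and put
$$\ell=\log K,\qquad \eta=\lceil\ell^{5/2}\rceil,\qquad L=\ell^8,\qquad \psi(x)=Lx\log(2x),\qquad\psi(0)=0 .$$
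We prove that $\Phi(G)\le\psi(\nu(G))$ whenever $\nu(G)\le K$. This implies the upper bound in Theorem 2.

Let $G$ be a minor-minimal counterexample, and let $k=\nu(G)$. Then $1\le k\le K$. Every proper minor $H$ has $\Phi(H)\le\psi(k)<\Phi(G)$, so $G$ is critical. Also $\Phi(G)\le\psi(k)+1$, and hence $\log(\Phi(G)+2)=O(\ell)$.

**Claim 1.** If $0<j\le k$ and every component of $G-S$ has $\nu\le k-j$, then $|S|>Lj$.

Let $k_1,k_2,\dots$ be the values of $\nu$ on these components. Their sum is at most $k$. The largest is at most $k-j$, and all the others are at most $k/2$. By minimality,
$$\psi(k)<\Phi(G)\le|S|+\sum_i\psi(k_i)\le|S|+Lk\log k+L(k-j)=|S|+\psi(k)-Lj .$$
This proves Claim 1.

Call a separation $(A,B)$ of $G$ *small* if $\nu(A)\le\nu(B)$. Let its separator be $S$ and its order be $b$. Every component of $G-S$ is disjoint from $A$ or from $B$, so it has $\nu\le k-\nu(A)$. Claim 1 gives
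$$\nu(A)\le b/L.\tag{3}$$

Let $\mu(H)$ be the least size of a set $Z$ with $\operatorname{tw}(H-Z)<\eta$. Put $h(b)=b\log b$ and $h(0)=0$.

**Claim 2.** Every small separation $(A,B)$ with separator $S$ of size $b$ satisfies $\mu(A-S)\le h(b)$.

We use induction on the pair $(|V(A)\setminus S|,b)$, ordered lexicographically. Put $w=\operatorname{tw}(A)$. We may assume that $w\ge\eta$ and that there is a vertex $v\in V(A)\setminus S$. We first show that $b\ge2$ and
$$(w+1)\log b\le b/20.\tag{4}$$

Suppose $b<L$. Then $A$ is planar by (3), and Corollary 6 gives $w=O(\ell\sqrt{b+1})$. Since $w\ge\eta$, we have $b=\Omega(\ell^3)$. So $(w+1)/b=O(\ell^{-1/2})$, while $\log b\le8\log\ell$. Thus (4) holds for large $K$.

Suppose $b\ge L$. Adding $v$ to $B$ as an isolated vertex gives a small separation of order $b+1$ to which induction applies. Hence
$$\mu(A)\le h(b+1)+b+1=O(b\log b).$$
In particular $w=O(b\log b)$, and Lemma 7 gives
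$$w^2\log^2b=O\bigl((\nu(A)+1)\,\eta\,b\log^5b\bigr).$$
If $b\le K^2$, use $\nu(A)+1\le2b/L$ to bound the right side by $O(b^2\ell^{-1/2})$. If $b>K^2$, use $\nu(A)+1\le2\sqrt b$ and $\eta\le\log^3b$ to bound it by $O(b^{3/2}\log^8b)$. In either case (4) holds for large $K$.

Now apply (T1) to $A$ and $S$. We obtain a separation $(A_1,A_2)$ of $A$ with separator $T$ of size $s\le w+1$. For $i=1,2$, the separation $(A_i,B\cup A_{3-i})$ of $G$ is small. Its separator is $S_i=(S\cap V(A_i))\cup T$. The sizes $b_i=|S_i|$ satisfy
$$b_i\le 2b/3+s\le3b/4,\qquad b_1+b_2\le b+2s.$$
Since $V(A_i)\setminus S_i\subseteq V(A)\setminus S$, induction applies to both separations. The graph $A-(S\cup T)$ is the disjoint union of $A_1-S_1$ and $A_2-S_2$. Using (4),
$$\mu(A-S)\le s+(b+2s)\log(3b/4)\le b\log b-0.4\,b+3s\log b\le h(b).$$
This proves Claim 2.

**Claim 3.** $\operatorname{tw}(G)+1\le Lk/2$.

Put $w=\operatorname{tw}(G)$. We may assume $w\ge\eta$. Let $Z$ attain $\mu(G)$. Apply (T1) to $G$ and $Z$, and order the two sides so that the resulting separation $(A,B)$ is small. Let $S$ be its separator. By Claim 2,
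$$|Z|\le\mu(A-S)+|S|+\mu(B-S)\le h(w+1)+w+1+2|Z|/3.$$
So $|Z|=O(w\log w)$, and Lemma 7 gives $w=O(k\eta\log^3w)$. For large $K$ this forces $w\le K^2$. Hence $w=O(k\ell^{11/2})$, which proves Claim 3.

Finally, take an optimal tree-decomposition of $G$. Some bag $S$ has the property that every component of $G-S$ has $\nu\le k/2$. Otherwise each node of the tree points to a neighbour in whose direction there is a component with $\nu>k/2$. Two adjacent nodes then point to each other, giving two disjoint subgraphs with $\nu>k/2$, which is impossible.

For this bag, Claim 1 gives $|S|>Lk/2$, contrary to Claim 3. ∎

## 4. Proof of Theorem 4

We first replace the drawing by a coarse model in which closed curves are much shorter. We then find disjoint pieces whose boundaries cross the model few times, and realize these boundaries in $G$ using (T6).

**Lemma 8.** Let $M$ be drawn cellularly in a connected surface $\Sigma$ of Euler genus $n\ge1$. Suppose that every noncontractible closed walk in $M$ has length at least $w$, where $w\ge2$ is an integer. Then there is a cellular graph $R$ in $\Sigma$ such that every noncontractible closed walk of length $m$ in $M$ is homotopic to a closed walk in $R$ of length
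$$O\Bigl(\frac mw\log^2(nw)\Bigr).$$

**Proof.** *Step 1: reducing the size of balls.* Contract non-loop edges in the surface for as long as the hypothesis is preserved. This does not lengthen any walk. We may therefore assume that every vertex lies on a noncontractible cycle of length $w$.

Apply (S1) to a breadth-first search tree. Let $H$ consist of the $n$ extra edges and the tree paths from their ends to the root. Cutting $\Sigma$ along $H$ gives a polygon, whose vertices we call *corners*. Every noncontractible cycle meets $H$, so every vertex is within distance $w/2$ of $V(H)$.

The set $V(H)$ is covered by $2n$ shortest paths, and $H$ has maximum degree at most $6n$. So the vertices in any ball of radius $4w$ account for $O(n^2w)$ corners.

A *link* is a walk with both ends in $V(H)$ that is otherwise disjoint from $H$. Links between the same two corners are homotopic with their ends fixed. For each pair of corners joined by a link of length at most $2w$, choose a shortest such link. Let $M'$ be the union of $H$ and the chosen links. It is cellular. Every ball of radius $2w$ in $M'$ has at most $N$ vertices, for some $N$ with $10\le N=O(n^4w^3)$.

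Consider a noncontractible closed walk of length $m\ge w$ in $M$. Divide it into at most $2m/w$ subwalks of length at most $w$. At each division point, insert a shortest detour to $V(H)$ and back. The new walk has length at most $3m$ and visits $V(H)$ at least every $2w$ steps. Replacing its links by chosen ones gives a homotopic walk in $M'$ of length at most $3m$.

*Step 2: clustering.* Put
$$\delta=\lfloor w/(100\ln N)\rfloor,\qquad q=\lceil20\ln N\rceil.$$
If $\delta=0$, take $R=M'$. Otherwise let $d$ denote distance in $M'$, and give the vertices independent exponential variables $s_v$ of mean $\delta$.

Let $E_x$ be the event that $s_x>w/10$, or that more than $q$ of the numbers
$$s_v-d(x,v)\qquad(d(x,v)\le w)$$
are within $2\delta$ of the largest of them.

The first alternative has probability at most $N^{-10}$. For the second, condition on the $(q+1)$-st largest number and on which vertices give the $q$ larger ones. By memorylessness, each of these exceeds it by more than $2\delta$ with probability at least $e^{-2}$, independently. So the second alternative has probability at most $(1-e^{-2})^q\le N^{-2}$.

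The event $E_x$ is independent of the family of events $E_y$ with $d(x,y)>2w$. By the local lemma, we can fix the $s_v$ so that no $E_x$ occurs and there are no ties.

Assign each vertex $x$ to the centre $c(x)$ that maximizes $s_v-d(x,v)$ over all vertices $v$. The maximum is nonnegative, so $d(x,c(x))\le w/10$. Every vertex on a shortest path from $x$ to $c(x)$ has the same centre. Thus each cluster of vertices with a common centre has a spanning tree of radius at most $w/10$. Contract these trees to obtain $R$.

If $d(x,y)\le\delta$, the triangle inequality shows that $s_{c(y)}-d(x,c(y))$ is within $2\delta$ of the maximum at $x$, and that $d(x,c(y))\le w$. So a walk of length at most $\delta$ meets at most $q$ clusters.

Suppose a subwalk of such a walk starts and ends in the same cluster. Closing it through the tree gives a closed walk of length at most $\delta+w/5<w$, which is contractible. Hence the image in $R$ of the whole walk is homotopic, with its ends fixed, to a walk with fewer than $q$ edges.

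A closed walk of length at most $3m$ in $M'$ therefore becomes one of length at most $\lceil3m/\delta\rceil q=O((m/w)\log^2N)$ in $R$. ∎

**Lemma 9.** There is a constant $\alpha$ with the following property. Let $R$ be drawn cellularly in a connected surface $\Sigma$ of genus $g\ge2$, and let $1\le t\le g$. Then $\Sigma$ contains $t$ disjoint pieces whose boundaries avoid $V(R)$ and together cross each edge of $R$ at most $O(\min\{t,g^{\alpha t/g}\})$ times.

**Proof.** Take the system of loops from (T7). The loop ends belonging to one factor $a_ib_ia_i^{-1}b_i^{-1}$ or $a_ia_i$ are consecutive around the base point. Pull the $g$ factors apart there, and take thin neighbourhoods of $t$ of them. These are disjoint pieces, and they give the bound $O(t)$.

For the other bound, put $n=\operatorname{eg}(\Sigma)$. If $t>n/4$, then $t\le g\le g^{4t/g}$. So we may assume $t\le n/4$. For a graph $Q$ drawn in $\Sigma$, let $e(Q)$ be the Euler genus of its regular neighbourhood.

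We claim that if $Q$ has maximum degree at most $3$ and $e(Q)\ge n/2$, then $Q$ has $\Omega(n/\log n)$ disjoint subgraphs whose neighbourhoods are pieces.

Apply (S1) to each component of $Q$ in its own capped neighbourhood. Then repeatedly delete vertices of degree at most one, and suppress vertices of degree two, leaving a loop for each cycle component. This preserves $e(Q)$, and by Euler's formula it leaves at most $2n$ vertices. It suffices to prove the claim for this reduced graph.

Let $Q'$ be any subgraph of it with $e(Q')\ge n/4$. Grow a ball in $Q'$ until the next layer would enlarge it by less than one percent. Remove the ball and repeat. The balls have radius $O(\log n)$, and at most $6n/100$ edges join different balls. Deleting these edges lowers $e$ by less than $n/4$, so some ball has positive $e$.

By (S2), applied to a breadth-first search tree, this ball contains a subgraph on $O(\log n)$ vertices whose neighbourhood is a piece. Deleting these vertices lowers $e$ by $O(\log n)$. Greedy selection now proves the claim.

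Start with the dual graph of $R$, and expand each vertex into a tree inside its face so that all degrees are at most $3$. The resulting graph $Q$ has $e(Q)=n$ and crosses each edge of $R$ once.

Proceed in rounds until exactly $t$ pieces have been recorded. In a round, take thin disjoint neighbourhoods $N_i$ of the subgraphs given by the claim, using no more than are still needed. Record slightly thinner neighbourhoods as pieces, and replace each $Q\cap N_i$ by $\partial N_i$.

The new graph has maximum degree at most $3$ and avoids all recorded pieces. It crosses each edge of $R$ at most twice as often as before. Its regular neighbourhood is that of the old graph with the new pieces removed. So $e$ drops by at most $2$ per piece, and remains at least $n-2t\ge n/2$.

There are at most $1+O(t\log n/n)$ rounds. The boundaries recorded in round $j$ cross each edge of $R$ at most $2^j$ times. Summing over the rounds, and using $g\le n\le2g$, gives the result. ∎

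**Proof of Theorem 4.** By (T5), we may assume $g\ge2$. We may also assume that $G$ is connected, since joining two components by an edge through a face does not change $\nu$ or lower the face-width. A connected drawing of positive face-width is cellular.

Put $u=\min\{t,g^{\alpha t/g}\}$ and $w=\lceil Cu\log^2(g+1)\rceil$. Let $M$ be the radial graph of $G$. It has a node for every vertex and every face of $G$, and an edge for every occurrence of a vertex on a facial walk. Its noncontractible closed walks have length at least $w$. Every closed curve $D$ is homotopic to a closed walk in $M$ of length at most $2\operatorname{cr}(G,D)$.

Apply Lemma 8 to obtain $R$, and Lemma 9 to obtain $t$ pieces. Take two nearby parallel copies of each boundary. This gives disjoint curves $c_1,\dots,c_{2t}$, which are noncontractible because $g\ge2$. For every noncontractible closed curve $D$,
$$\sum_i\operatorname{mincr}(c_i,D)=O\Bigl(\frac{u\log^2(2gw)}{w}\Bigr)\operatorname{cr}(G,D)=O\Bigl(\frac{\log^2C}{C}\Bigr)\operatorname{cr}(G,D).$$
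For contractible $D$ the sum is zero. If $C$ is large enough, (T6) gives disjoint cycles of $G$ homotopic to the $c_i$.

Homotopic systems of disjoint, two-sided, noncontractible simple closed curves are ambient isotopic as unordered systems (see [4]). We therefore obtain $t$ disjoint pieces, each bounded by a cycle of $G$ and containing a second, disjoint cycle parallel to its boundary.

Cap one of these pieces, and consider a noncontractible simple closed curve in the resulting torus or projective plane. If the curve stays in the piece, then it is noncontractible in the original surface, so it meets $G$ at least three times. If it enters the cap, then it must also leave the disc bounded by the second cycle, so it meets each of the two cycles at least twice.

Thus the part of $G$ in each piece has a drawing of face-width at least $3$. It is nonplanar by (T5), and so $\nu(G)\ge t$. ∎

## 5. The upper bounds in Theorems 1 and 3

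**Lemma 10.** Let $H$ be drawn in a surface of Euler genus at most $n$, and let $W\ge1$. After deleting at most $2nW$ vertices, $H$ can be drawn in a surface of Euler genus at most $n$ so that the drawing in every non-spherical component has face-width at least $W$.

**Proof.** Suppose a noncontractible simple closed curve meets the drawing in fewer than $W$ points. Delete fewer than $W$ vertices so that it misses the drawing. Then cut along it and cap.

A nonseparating cut lowers the Euler genus. A separating cut preserves it and increases the number of non-spherical components. So each cut lowers the nonnegative integer
$$2\operatorname{eg}(\Sigma)-\#\{\text{non-spherical components of }\Sigma\}.$$
Hence there are at most $2n$ cuts. ∎

Let $\nu(G)\le k$, and let $C,\alpha$ be the constants of Theorem 4.

**Upper bound in Theorem 3.** By Theorem 2, deleting at most $n=O(k\log^9k)$ vertices leaves Euler genus at most $n$. Apply Lemma 10 with
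$$W=Cn^{2\alpha/\lambda}\log^2(n+1).$$
For a component of the resulting surface with genus $g\ge1$, put $t=\lceil g/\lambda\rceil$. Either $t=1$ or $t/g\le2/\lambda$. In both cases Theorem 4 gives $t$ disjoint nonplanar subgraphs in that component. Summing over components shows that the total genus is at most $\lambda k$. We have deleted at most
$$n+2nW=O\bigl(k^{1+O(1/\lambda)}\log^{11}k\bigr)$$
vertices. ∎

**Upper bound in Theorem 1.** By the bound just proved, there is a constant $\lambda_0$ with $f_{\lambda_0}(k)=O(k^{3/2})$. After that many deletions, the Euler genus is at most $n=2\lambda_0k$. Apply Lemma 10 with $W=C(k+1)\log^2(n+1)$.

By Theorem 4, a component of genus $g$ now contains $\min\{g,k+1\}$ disjoint nonplanar subgraphs. Since $\nu(G)\le k$, the total genus is at most $k$. We have deleted $O(k^2\log^2k)$ vertices. ∎

## 6. The lower bounds

All three lower bounds follow from one construction.

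**Proposition 11.** There is a constant $c_0>0$ with the following property. If $t,g,r$ are integers with $1\le t<g$ and $5\le r\le c_0g^{t/(3g)}$, then there is a graph $G$ with $\nu(G)<t$ and
$$\operatorname{eg}(G-X)\ge2g-\frac{80|X|}{r}\qquad\text{for all }X\subseteq V(G).\tag{5}$$

**Proof.** *Construction.* Put $n=2g-1$ and $\sigma=(1\,2\,\cdots\,n)$. For $\tau\in S_n$, take $n$ unit squares. Glue the right side of square $i$ to the left side of square $\sigma(i)$, and its top to the bottom of square $\tau(i)$, by translations. This gives a connected oriented surface $\Sigma_\tau$.

The vertices of this tiling correspond to the cycles of $\sigma\tau\sigma^{-1}\tau^{-1}$. Call $\tau$ *admissible* if there is only one vertex, denoted $o$. In that case $\chi(\Sigma_\tau)=1-n$, so $\Sigma_\tau$ has genus $g$.

Each $n$-cycle equals $\tau\sigma^{-1}\tau^{-1}$ for exactly $n$ choices of $\tau$. By (T8), the number of admissible $\tau$ is
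$$\frac{2\,n!}{n+1}\ge2^{-O(n)}n^{2g}.\tag{6}$$

In each square, draw the $r$ horizontal and $r$ vertical segments at coordinates $(j-\frac12)/r$, for $1\le j\le r$. Their union is a graph $G_\tau^r$, whose vertices are the crossing points.

*Every admissible $\tau$ satisfies (5).* In $G_\tau^5$, contract the edges crossing the sides of the squares, and discard loops and duplicate edges. The result is the graph obtained by dividing every square into $4\times4$ cells. It is simple and bipartite, with $15n+1$ vertices and $32n$ edges. Euler's formula gives
$$\operatorname{eg}(G_\tau^5)\ge16n-(15n+1)+2=2g.$$

Now let $X\subseteq V(G_\tau^r)$. Choose five horizontal and five vertical coordinates uniformly at random, using the same choice in every square. The chosen segments form a subdivision of $G_\tau^5$. Each vertex of $X$ lies on it with probability at most $10/r$, and then meets at most four subdivided edges. For some choice, $X$ therefore meets at most $40|X|/r$ subdivided edges. Deleting each costs at most $2$ in Euler genus. This proves (5).

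*Few admissible $\tau$ have $\nu(G_\tau^r)\ge t$.* Suppose $\nu(G_\tau^r)\ge t$. By (S2) and orientability, $G_\tau^r$ has $t$ disjoint subgraphs whose thin neighbourhoods are one-holed tori. These tori avoid $o$. Only $2nr$ edges cross the sides of the squares, so the boundaries $c_1,\dots,c_t$ of the tori cross these sides at most $4nr$ times in total.

Puncture $\Sigma_\tau$ at $o$. The $2n$ sides become disjoint essential arcs. Isotope the system $c_1,\dots,c_t$ to remove all bigons with these arcs. Let $m_i$ be the number of crossings remaining on $c_i$. Each $c_i$ is noncontractible, so $m_i\ge1$, and $\sum m_i\le4nr$.

Cut along the $c_i$. We obtain $t$ one-holed tori and a surface $P$ of genus $d=g-t$, with $t$ boundary circles and one puncture. Here $\chi(P)=-(n-t)$. The sides of the squares are cut into at most $2n+4nr\le5nr$ arcs. These arcs are essential, and they cut each part into discs.

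Recall that disjoint essential arcs in a surface with $\chi<0$ fall into at most $3|\chi|$ parallel classes. We encode the tiled surface by the following data.

1. **One arc from each parallel class in $P$.** Fill in the puncture and shrink each boundary circle to a point. This gives a cellular map of genus $d$ with at most $3n$ edges and a distinguished vertex.

   There are at most $2^{O(n)}n^{2d}$ such maps. Indeed, by (S1), each is obtained from a plane tree by inserting $4d$ half-edges, pairing them to form a one-face map, and adding noncrossing chords in that face. There are at most $(4d)^{2d}\le(2n)^{2d}$ pairings, and $2^{O(n)}$ possibilities for all the other choices.

2. **The sizes of the classes in $P$.** These are at most $3(n-t)$ integers. Together with the map, they determine all the $m_i$.

3. **Two integers for each torus.** The arcs in a one-holed torus are determined, up to orientation-preserving homeomorphism, by three class sizes, one of which may be zero. The classes meet the boundary in the cyclic order $abcabc$. The sizes sum to $m_i/2$, so two of them suffice.

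4. **One integer for each gluing.** An integer in $[0,m_i)$ specifies how the arc ends on the two copies of $c_i$ are matched.

Items 2–4 form a list of at most $3(n-t)+3t=3n$ nonnegative integers with sum at most $9nr$. For a given map, the number of lists is at most
$$\binom{9nr+3n}{3n}\le(11r)^{3n}.$$

The data determine the oriented tiled surface up to isomorphism. Marking square $1$ and its bottom side, in one of $4n$ ways, then determines $\tau$, because moving to the right visits the squares in the order $1,2,\dots,n$.

So the number of admissible $\tau$ with $\nu(G_\tau^r)\ge t$ is at most
$$2^{O(n)}\,n^{2(g-t)}\,r^{3n}\le2^{O(n)}\,c_0^{3n}\,n^{2g},$$
where we used $g^{tn/g}\le n^{2t}$. For small enough $c_0$, this is less than the number in (6). Hence some admissible $\tau$ has $\nu(G_\tau^r)<t$. ∎

**Lower bounds in Theorems 1 and 3.** Fix $\lambda\ge1$ and let $k$ be large. Put
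$$t=k+1,\qquad g=\lceil\lambda k+k/\log k\rceil.$$
Then $t<g$ and $t/g\ge1/\lambda-2/\log k$. So $g^{t/(3g)}\ge\frac12k^{1/(3\lambda)}$. Apply Proposition 11 with $r=\lfloor\frac12c_0k^{1/(3\lambda)}\rfloor$.

The resulting graph has $\nu(G)\le k$. If $G-X$ can be drawn in a surface of genus at most $\lambda k$, then $\operatorname{eg}(G-X)\le2\lambda k$. By (5),
$$|X|\ge\frac{r(g-\lambda k)}{40}=\Omega\Bigl(\frac{k^{1+1/(3\lambda)}}{\log k}\Bigr).$$
The case $\lambda=1$ is the lower bound in Theorem 1. ∎

**Lower bound in Theorem 2.** Take $t=k+1$, $r=5$ and $g=\lfloor\varepsilon k\log k\rfloor$, where $\varepsilon>0$ is a small constant. For large $k$ we have $t<g$ and $g^{t/(3g)}\ge2^{1/(3\varepsilon)}\ge5/c_0$. Proposition 11 gives a graph with $\nu(G)\le k$ and $16|X|+\operatorname{eg}(G-X)\ge2g$ for all $X$. Hence $\Phi(G)\ge g/8=\Omega(k\log k)$. ∎
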